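# A Direct Derivation of Broadband Matching Bounds for Multiport Radio-Frequency Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—A passive network cannot, in general, match $M$ sources to $N$ coupled loads at every frequency. Nie and Hochwald quantified this limitation with three upper bounds on the integral of the logarithm of a power loss ratio. Their derivation passes through a Darlington equivalent of the loads and a series of contour integrals. We give a short derivation that needs neither. It uses one scalar rational function, written directly in terms of the S-matrices. This function bounds the loss from below on the frequency axis, and its behavior near a point of perfect reflection is dictated by the loads. Poisson's formula then yields all three bounds, their conditions for equality, and the higher-order integral identities. Lossy, non-reciprocal, and degenerate networks are covered. We also obtain an exact expression for the amount by which a network falls short of each bound.

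*Index Terms*—Bandwidth, Bode-Fano bounds, coupled loads, passive matching networks, Poisson formula

## I. INTRODUCTION

A load that reflects perfectly at one frequency limits how well it can be matched at the others. For one source and one load, this limitation is expressed by the integral bounds of Bode [1] and Fano [2], which Youla [3] recast as constraints on the coefficients of a reflection function. With several coupled loads, power sent by one source can return to any other, and the ports cannot be analyzed one at a time.

Nie and Hochwald [4] treated coupled loads that reflect at infinite frequency and are driven through a lossless network by an equal number of sources. In [5], [6] they allowed any passive network, any number of sources, and a point of reflection anywhere in the complex plane. The resulting bounds serve as constraints in analyses of achievable data rates [7], [8].

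The only derivation of these bounds that we know of is the one in [6]. It replaces the loads by a lossless $2N$-port Darlington network with specially placed zeros, whose existence is taken from [4]. It evaluates contour integrals in four cases and compares the results for three different determinants. For degenerate networks, and for reflection at infinite frequency, it omits the steps and refers to analogous arguments.

We prove the same results in three steps. A matrix identity compares the loss with a scalar function $\phi(s)$. A determinant identity expands $\phi(s)$ at the point of reflection. Poisson's formula converts the expansion into integrals. No result of [4]–[6] is assumed, and no network synthesis or spectral factorization is needed.

The ingredients have earlier sources. For one load, $\phi(s)$ is essentially Youla's reflection coefficient multiplied by his all-pass factor, and the use of a positive-real residue in the degenerate case also goes back to his theory [3]. Its modulus is then the pseudo-hyperbolic mismatch studied by Helton [9]. The matrix identity is Hua's [10], [11]. The arithmetic-geometric mean step and the role of the zeros of $S_L^T(-s)-S_G(s)$ come from [4]–[6]. Reading sum rules off an integral representation is standard [12], and has recently been applied to the determinant of a single scattering matrix [13]. Our contribution is to combine these into a direct multiport proof, which also evaluates the gap in each bound.

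Section II describes the model and Section III states the bounds. Section IV derives them, together with Theorems 2 and 3 of [6], using proofs that are given in full in the Appendix. Section V concludes.

## II. PROBLEM DEFINITION AND NOTATIONS

### A. System description

We use the model of [5]. RHP and LHP denote the open right and left half-planes, and "the axis" is the imaginary axis. An S-matrix is *passive* if it is real-rational and is analytic with spectral norm at most one in the RHP. It then has no poles on the axis or at infinity. We write $\tilde A(s)=A^T(-s)$, which equals $A^H$ on the axis, and $A\succeq0$ when $A$ is positive semidefinite.

The loads have a passive $N\times N$ S-matrix $L=S_L$. They are driven by $M$ uncorrelated sources of equal power through a network with passive S-matrix

$$S=\begin{pmatrix}S_{11}&S_{12}\\ S_{21}&G\end{pmatrix},$$

where $G=S_G$ is $N\times N$ and $S_{21}$ is $N\times M$. Define

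$$E=I-\tilde LL,\qquad Q=(I-GL)^{-1}.$$

As in [5], the loads satisfy two assumptions.

First, $\det E\not\equiv0$. Thus $\|L(j\omega)\|<1$ for all but finitely many $\omega$. The maximum principle gives $\|L\|<1$ throughout the RHP, so $Q$ is analytic there.

Second, $E(s_0)=0$ at some $s_0$ that lies in the RHP, on the axis, or at infinity. Let $t=s-s_0$ if $s_0$ is finite and $t=1/s$ otherwise, and write

$$E=\sum_{\ell\ge m}A_\ell t^\ell,\qquad A_m\ne0,\quad m\ge1, \tag{1}$$

with $A_\ell=0$ for $\ell<m$.

### B. Power loss ratio

A source wave $\vec a$ produces the wave $QS_{21}\vec a$ incident on the loads, whose absorbed power is the quadratic form given by $E$. Averaging over the sources, the fraction of power that the loads do not receive is

$$r^2(\omega)=1-\frac1M\operatorname{tr}\{S_{21}^HQ^HEQS_{21}\},\qquad s=j\omega. \tag{2}$$

We take $r(\omega)\ge0$.

### C. Properties of rational functions

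Let $A$ be a square rational matrix with $\det A\not\equiv0$. Its *poles* are the roots of the least common denominator of all its minors. Its *zeros* are the roots of the polynomial obtained by multiplying $\det A$ by this denominator. Both are counted with multiplicity. The zeros of $A$ are the poles of $A^{-1}$ [14, Sec. 6.5].

Since $\det\tilde L\det L=\det(I-E)$ equals one at $s_0$, we have $\det L\not\equiv0$. Let $p_i$ and $z_i$ be the poles and zeros of $L$, so that

$$\det L=c\,\frac{\prod_i(s-z_i)}{\prod_i(s-p_i)}.$$

Both lists are closed under conjugation, and every $p_i$ is in the LHP.

Our analytic tool is Poisson's formula [15, Ch. II]. If $g\not\equiv0$ is real-rational and has no zeros or poles in the RHP, then for $s$ in the RHP,

$$\pi\log(\pm g(s))=\int_0^\infty K(s,\omega)\log|g(j\omega)|\,d\omega,\qquad K=\frac1{s-j\omega}+\frac1{s+j\omega}. \tag{3}$$

The sign and branch make the left side real for $s>0$. The real part of (3) is the half-plane Poisson formula applied to each linear factor of $g$. The imaginary parts then agree because both sides are analytic and are real for $s>0$.

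## III. BROADBAND MATCHING BOUNDS

### A. Principal bounds

Define the following function of the loads:

$$\phi_0(s)=\det L(s)\prod_i\frac{s+z_i}{s-z_i}=c\,\frac{\prod_i(s+z_i)}{\prod_i(s-p_i)}. \tag{4}$$

The bounds of [5] are as follows.

**Bound 1:** If $s_0=j\omega_0$, then

$$\int_0^\infty\frac{(\omega_0-\omega)^{-2}+(\omega_0+\omega)^{-2}}{2}\log\frac1{r(\omega)}\,d\omega\le\frac{-\pi}{2M}\Big[\sum_i(p_i-j\omega_0)^{-1}+\sum_i(z_i+j\omega_0)^{-1}\Big].$$

**Bound 2:** If $s_0$ is in the RHP, then

$$\int_0^\infty\frac{\operatorname{Re}[(s_0-j\omega)^{-1}+(s_0+j\omega)^{-1}]}{2}\log\frac1{r(\omega)}\,d\omega\le\frac{-\pi}{2M}\log|\phi_0(s_0)|.$$

**Bound 3:** If $s_0=\infty$, then

$$\int_0^\infty\log\frac1{r(\omega)}\,d\omega\le\frac{-\pi}{2M}\Big(\sum_ip_i+\sum_iz_i\Big).$$

In each case we denote the positive weight by $f(\omega)$ and the right side by $B$.

### B. Conditions for equality

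Four conditions are listed in [5]:

1. $S_{21}\tilde S_{21}+G\tilde G=I$ identically.
2. On the axis, $S_{21}^HQ^HEQS_{21}$ has equal singular values.
3. $I-L(s_0)G(s_0)$ is non-singular.
4. $\tilde L-G$ has no RHP zeros.

A network that violates Condition 3 is called *degenerate*. We measure degeneracy by

$$R=\lim_{t\to0}tQ.$$

Lemma 1 below shows that $Q$ has at most a simple pole at $s_0$. Hence $R$ exists, and $R=0$ exactly when Condition 3 holds.

*Theorem 1:* Bounds 1–3 hold for every passive network. Equality holds if and only if Conditions 1, 2 and 4 are met and $\operatorname{tr}(RA_2)=0$.

*Proof:* See Section IV-C. ∎

In particular, Conditions 1–4 together are sufficient and Conditions 1, 2 and 4 are necessary, as stated in [5].

## IV. DERIVATIONS OF BROADBAND MATCHING BOUNDS

### A. Scalar reflection coefficient

Let

$$\phi=b\,\frac{\det(\tilde L-G)}{\det(I-GL)},\qquad b(s)=\pm\prod_i\frac{s+p_i}{s-p_i}, \tag{5}$$

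where the sign is chosen so that $b\det\tilde L=\phi_0$. Thus $\phi_0$ is the value of $\phi$ for $G=0$. The factor $b$ has unit modulus on the axis. The first lemma describes how little the network can change $\phi$ near $s_0$.

*Lemma 1:*

a) If $s_0$ is in the RHP, then $R=0$. Otherwise $m$ is even, $j^mA_m\succeq0$, the matrix $Q$ has at most a simple pole at $s_0$, and $R\succeq0$. In all cases $j^m\operatorname{tr}(RA_m)\ge0$.

b) The value $\phi_0(s_0)$ is finite and non-zero, and

$$\phi=\phi_0\,\big[1-\operatorname{tr}(RA_m)\,t^{m-1}+O(t^m)\big]. \tag{6}$$

In particular, $\phi(s_0)=\phi_0(s_0)\neq0$.

c) The function $\phi$ is analytic in the RHP. Its zeros there, denoted $\zeta_i$, are the RHP zeros of $\tilde L-G$, with the same multiplicities.

*Proof:* See Appendix A. ∎

The second lemma connects $\phi$ to the power loss ratio.

*Lemma 2:* For almost every $\omega$,

$$|\phi(j\omega)|\le r^M(\omega)\le1. \tag{7}$$

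The first inequality is an equality almost everywhere if and only if Conditions 1 and 2 hold.

*Proof:* See Appendix B. ∎

### B. Integral logarithm of $\phi(j\omega)$

The next two theorems are identities for every passive network, degenerate or not. The term $\operatorname{tr}(RA_{k+1})$ in them can be non-zero only if $k=m-1$ and the network is degenerate.

*Theorem 2:* Let $s_0$ be finite, and put $W_k(\omega)=(s_0-j\omega)^{-(k+1)}+(s_0+j\omega)^{-(k+1)}$. Then

$$\int_0^\infty\operatorname{Re}W_0(\omega)\,\log|\phi(j\omega)|\,d\omega=\pi\log\Big|\phi_0(s_0)\prod_i\frac{s_0+\zeta_i}{s_0-\zeta_i}\Big|. \tag{8}$$

For $k=1,\dots,m-1$,

$$\int_0^\infty W_k(\omega)\log|\phi(j\omega)|\,d\omega=(-1)^k\pi\Big[\frac{D_k}{k}-\operatorname{tr}(RA_{k+1})\Big], \tag{9}$$

where

$$D_k=\sum_i(p_i-s_0)^{-k}-\sum_i(-z_i-s_0)^{-k}+\sum_i\big[(\zeta_i-s_0)^{-k}-(-\zeta_i-s_0)^{-k}\big].$$

*Theorem 3:* Let $s_0=\infty$. For $k=1,3,\dots,m-1$,

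$$\int_0^\infty\omega^{k-1}\log|\phi(j\omega)|\,d\omega=\frac{(-1)^{\frac{k-1}{2}}\pi}{2}\Big[\frac1k\Big(\sum_ip_i^k+\sum_iz_i^k+2\sum_i\zeta_i^k\Big)-\operatorname{tr}(RA_{k+1})\Big]. \tag{10}$$

*Proof:* Both theorems are proved in Appendix C. ∎

### C. Proof of bounds

For Bound 1, take $k=1$ in (9) and note that $W_1=-2f$. For Bound 2, use (8), where $R=0$. For Bound 3, take $k=1$ in (10). Since the $\zeta_i$ are closed under conjugation, all three cases read

$$\int_0^\infty f\log\frac1{|\phi|}\,d\omega=MB-\pi\sum_ih(\zeta_i)+\frac\pi2\operatorname{tr}(RA_2),$$

where $h(\zeta)$ is, respectively,

$$\operatorname{Re}\frac1{\zeta-j\omega_0},\qquad\frac12\log\Big|\frac{s_0+\zeta^*}{s_0-\zeta}\Big|,\qquad\operatorname{Re}\zeta.$$

Each of these is positive in the RHP. By (7), the integral of $f\log(1/r)$ is finite, and therefore

$$M\Big(B-\int_0^\infty f\log\frac1r\,d\omega\Big)=\int_0^\infty f\log\frac{r^M}{|\phi|}\,d\omega+\pi\sum_ih(\zeta_i)-\frac\pi2\operatorname{tr}(RA_2). \tag{11}$$

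The first term on the right is non-negative by Lemma 2, and it vanishes exactly under Conditions 1 and 2. The second is non-negative, and by Lemma 1c it vanishes exactly under Condition 4. The third, $-\frac\pi2\operatorname{tr}(RA_2)$, is non-negative by Lemma 1a, since either $R=0$, or $A_2=0$, or $m=2$. This proves Theorem 1. ∎

As an illustration of (11), let the load be a unit resistor in parallel with a capacitor $C$, and let the network be a shunt capacitor $C'$. With unit source impedance,

$$L=\frac{-sC}{2+sC},\qquad G=\frac{-sC'}{2+sC'},\qquad B=\frac\pi C.$$

Conditions 1, 2 and 4 hold, while $R=CC'/(2C+2C')$ and $A_2=-4/C^2$. Equation (11) gives the achieved integral $\pi/(C+C')$, as expected for two capacitors in parallel.

### D. Relation to the Darlington equivalent network

The proof of the bounds is complete without a Darlington network. Theorems 2 and 3 of [6], however, are phrased in terms of one, so we show that they also follow.

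Let $S_b$ be any passive $2N\times2N$ matrix, with $N\times N$ blocks $S_{bik}$, such that $\tilde S_bS_b=I$ and $S_{b11}=L$. Suppose, as in [6], that the RHP zeros of $S_{b22}$ are the negatives of the LHP zeros of $L$. The theorems of [6] concern

$$S_{GM}=S_{b22}+S_{b21}G(I-LG)^{-1}S_{b12}.$$

From $\tilde S_bS_b=I$ we obtain

$$\tilde S_b\begin{pmatrix}I-LG&S_{b12}\\-S_{b21}G&S_{b22}\end{pmatrix}=\begin{pmatrix}\tilde L-G&0\\ \tilde S_{b12}&I\end{pmatrix}.$$

The second factor on the left has determinant $\det(I-LG)\det S_{GM}$. Hence $\det S_{GM}=\theta\phi$, where $\theta=(\det S_b)/b$ is independent of $G$ and has unit modulus on the axis.

Setting $G=0$ gives $\det S_{b22}=\theta\phi_0$. Both $\det S_{b22}$ and $\phi_0$ are analytic in the RHP, and by (4) they have the same zeros there. Thus $\theta$ has no RHP zeros or poles, and (3) gives $\theta=\pm1$. We conclude that

$$\det S_{GM}=\pm\phi.$$

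Since $S_{GM}$ is analytic in the RHP, its zeros there are the $\zeta_i$.

Now (8) is [6, (20)], and (9) is [6, (21)] whenever $k<m-1$ or Condition 3 holds. In the remaining case $s_0$ is on the axis. Multiplying (9) by $j^m$ gives [6, (22)], with slack $\pi j^m\operatorname{tr}(RA_m)\ge0$. Likewise, (10) gives [6, (23)] and its equality cases, with slack $\frac\pi2j^m\operatorname{tr}(RA_m)$ at $k=m-1$.

The sums in [6, (21)] omit any poles and zeros of $L$ at $\pm s_0$ and $\pm s_0^*$. This does not change $D_k$. By passivity and $\phi_0(s_0)\ne0$, these can only be poles at $-s_0,-s_0^*$ and zeros at $s_0,s_0^*$. They occur in equal numbers because $\det\tilde L\det L=1$ at $s_0$, so their contributions cancel.

## V. CONCLUSIONS

The multiport matching bounds follow from applying Poisson's formula to the scalar function (5). The same argument covers every location of $s_0$, every order of the integral identities, and degenerate networks. Equation (11) splits the shortfall of a network into three non-negative parts: dissipation or unequal treatment of the sources, RHP zeros, and degeneracy at $s_0$. How to design networks that make all three parts small over a prescribed band is not addressed here.

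## APPENDIX

### A. Proof of Lemma 1

*a)* If $s_0$ is in the RHP, then $Q$ is analytic at $s_0$ and $R=0$. Otherwise, $t$ is imaginary on the axis and $\operatorname{Re}t>0$ corresponds to the RHP. Since $E\succeq0$ on the axis, putting $t=\pm j\varepsilon$ in (1) and letting $\varepsilon\downarrow0$ gives $(\pm j)^mA_m\succeq0$. As $A_m\ne0$, the integer $m$ is even.

In the RHP,

$$Q+Q^H=Q\,[2I-GL-(GL)^H]\,Q^H\succeq0.$$

Suppose that $Q=Pt^{-n}+O(t^{-n+1})$ with $P\ne0$ and $n\ge1$. Letting $t\to0$ along the ray of angle $\alpha$ gives

$$\operatorname{Re}\{e^{-jn\alpha}v^HPv\}\ge0\qquad\text{for all }v\in\mathbb C^N,\ |\alpha|<\pi/2.$$

Some $v^HPv$ is non-zero, which forces $n=1$. The same inequality then forces $v^HPv\ge0$ for every $v$, so $R=P\succeq0$. Finally, the trace of a product of two positive semidefinite matrices is non-negative.

*b)* On the axis,

$$|\phi_0|^2=|\det L|^2=\det(I-E). \tag{12}$$

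Hence $|\phi_0(s_0)|=1$ when $s_0$ is on the axis or infinite. When $s_0$ is in the RHP, (4) shows that $\phi_0(s_0)$ is finite and can vanish only if $-s_0$ is a zero of $L$. In that case $s_0$ would be a pole of $\tilde L^{-1}$. But $\tilde L^{-1}=L(I-E)^{-1}$ is analytic at $s_0$.

Next, take determinants in $Q(\tilde L-G)L=I-QE$ and $\tilde LL=I-E$, and divide. The result is

$$\frac{\phi}{\phi_0}=\frac{\det(I-QE)}{\det(I-E)}.$$

The denominator is $1+O(t^m)$, and $QE=RA_mt^{m-1}+O(t^m)$. If $R=0$, then (6) is immediate. Otherwise $m\ge2$, and the terms of $\det(I-QE)$ beyond $1-\operatorname{tr}(QE)$ are $O(t^{2m-2})$, hence $O(t^m)$. This proves (6).

*c)* Every minor of a sum of two matrices is a linear combination of products of their minors, counting the empty minor as one. Since $G$ is analytic in the RHP, adding or subtracting $G$ cannot raise the multiplicity of a pole there. Thus $\tilde L-G$ and $\tilde L$ have the same RHP poles, namely the $-p_i$. These are exactly the zeros of $b$. By the definition in Section II-C, $b\det(\tilde L-G)$ is therefore analytic in the RHP, and its zeros there are those of $\tilde L-G$. The denominator in (5) is analytic and non-zero in the RHP. ∎

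### B. Proof of Lemma 2

Fix $\omega$ with $\|L(j\omega)\|<1$. Then $E=I-L^HL$ and $F=I-LL^H$ are positive definite and have the same determinant. Hua's identity [10], [11] is

$$(I-GL)E^{-1}(I-GL)^H=I-GG^H+(L^H-G)F^{-1}(L^H-G)^H. \tag{13}$$

To verify it, expand both sides and use

$$LE^{-1}=F^{-1}L,\qquad E^{-1}=I+L^HF^{-1}L,\qquad F^{-1}=I+LE^{-1}L^H.$$

Put

$$U=E^{1/2}Q,\qquad X=US_{21},\qquad Y=U(L^H-G)F^{-1/2},\qquad\Delta=I-GG^H-S_{21}S_{21}^H.$$

Then $|\det Y|=|\phi|$, and $\Delta\succeq0$ by passivity of $S$. Multiplying (13) by $U$ on the left and $U^H$ on the right gives

$$I-XX^H=YY^H+U\Delta U^H.$$

In particular, $\|X\|\le1$. By (2), $r^2=\frac1M\operatorname{tr}(I-X^HX)\le1$. The arithmetic-geometric mean inequality now gives

$$r^{2M}\ge\det(I-X^HX)=\det(I-XX^H)\ge\det(YY^H)=|\phi|^2.$$

The first inequality is an equality exactly when the eigenvalues of $X^HX$ are equal. By Lemma 1b, $\phi\not\equiv0$, so $Y$ is invertible for almost every $\omega$. At those frequencies the second inequality is an equality exactly when $\Delta=0$. Since $X^HX$ and $\Delta$ are rational in $\omega$, these two properties hold almost everywhere exactly when Conditions 2 and 1 hold. ∎

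### C. Proof of Theorems 2 and 3

Define

$$g=\phi\prod_i\frac{s+\zeta_i}{s-\zeta_i},\qquad g_0=\phi_0\prod_i\frac{s+\zeta_i}{s-\zeta_i}.$$

By Lemma 1, $g$ has no RHP zeros or poles, and $g(s_0)=g_0(s_0)$ is finite and non-zero. Also $|g|=|\phi|$ on the axis. Hence (3) gives

$$\pi\log(\pm g(s))=\int_0^\infty K(s,\omega)\log|\phi(j\omega)|\,d\omega. \tag{14}$$

If $s_0$ is in the RHP, the real part of (14) at $s_0$ is (8). If $s_0$ is on the axis, both sides of (8) are zero.

To obtain (9) and (10), let $1\le k\le m-1$, with $k$ odd if $s_0=\infty$. Apply $\frac1{k!}\partial_t^k$ to (14) and let $t\downarrow0$ through real values.

*1) Left side:* The limit is $\pi$ times the coefficient of $t^k$ in $\log g$. By (6), this coefficient is that of $\log g_0$ minus $\operatorname{tr}(RA_{k+1})$.

Up to a constant, $g_0$ is a ratio of linear factors $s-a$. The numerator has $a=-z_i,-\zeta_i$ and the denominator has $a=p_i,\zeta_i$. For finite $s_0$, the coefficient of $t^k$ in $\log(s-a)$ is $-(a-s_0)^{-k}/k$, and these add up to $D_k/k$.

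For $s_0=\infty$, the numerator and denominator have equally many factors, so we may replace $s-a$ by $1-at$. The coefficient of $t^k$ in $\log(1-at)$ is $-a^k/k$. For odd $k$ these add up to $\frac1k(\sum_ip_i^k+\sum_iz_i^k+2\sum_i\zeta_i^k)$.

*2) Right side:* In the RHP we may differentiate under the integral, and

$$\frac{\partial_t^kK}{k!}=\begin{cases}(-1)^k\big[(s-j\omega)^{-(k+1)}+(s+j\omega)^{-(k+1)}\big],&s_0\text{ finite},\\[2pt](j\omega)^{k-1}\big[(1-j\omega t)^{-(k+1)}+(1+j\omega t)^{-(k+1)}\big],&s_0=\infty.\end{cases} \tag{15}$$

At $t=0$ these equal $(-1)^kW_k$ and $2(-1)^{(k-1)/2}\omega^{k-1}$. Thus (9) and (10) follow once the limit is taken under the integral. This needs justification only when $s_0$ is on the axis or infinite.

In those cases $m$ is even and $\operatorname{tr}(RA_m)$ is real, so $\operatorname{tr}(RA_m)t^{m-1}$ is purely imaginary on the axis. Equations (6) and (12) then give

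$$\log|\phi(j\omega)|=O(|t|^m)\qquad\text{as }j\omega\to s_0. \tag{16}$$

The same estimate holds at $-s_0$, because $|\phi(j\omega)|$ is even.

For real $t>0$, the modulus of (15) is at most $|\omega_0-\omega|^{-(k+1)}+|\omega_0+\omega|^{-(k+1)}$ if $s_0=j\omega_0$, and at most $2\omega^{k-1}$ if $s_0=\infty$. Since $k+1\le m$, the product of either majorant with $\big|\log|\phi(j\omega)|\big|$ is integrable near $s_0$ by (16). It is integrable elsewhere because $\log|\phi(j\omega)|$ has at worst logarithmic singularities and growth. Dominated convergence completes the proof. ∎
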